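\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\title[Arc-differentiable functions on H\"older sets]
{Arc-differentiable functions on H\"older sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer showed that a function on a closed set with $\alpha$-H\"older boundary
has $n$ H\"older continuous derivatives up to the boundary if it has
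$n\lceil 2/\alpha\rceil$ H\"older continuous derivatives along every smooth
curve in the set. We give a short proof of this theorem, including general
moduli of continuity and the statement on flatness. One finite difference
formula gives all the boundary derivatives, and three parabolas give their
H\"older continuity. The H\"older index is multiplied by $\alpha/2$, which
improves the known factor and is optimal for $n=0$. The same formula yields
Rainer's theorem on definable sets under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

On an open set, the H\"older differentiability of a function can be tested on
smooth curves, as was shown by Boman \cite{Boman} and Faure \cite{Faure}. On a
closed set, a smooth curve may have to slow down as it reaches the boundary,
and the test loses derivatives. Infinite differentiability is still detected
on convex sets with non-empty interior, by Kriegl \cite{Kriegl}, and on sets
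with H\"older boundary, by Rainer \cite{R19}. In \cite{R}, Rainer expressed the
loss in terms of the sharpness of the cusps of the set. The purpose of this
note is to prove that result in a much simpler way.

\subsection{Arc-differentiable functions}

We use the terminology of \cite{R}. Throughout, $\omega$ is a \emph{modulus of
continuity}: a non-decreasing subadditive function $[0,\infty)\to[0,\infty)$
that is positive on $(0,\infty)$ and tends to $0$ at $0$. In particular,
$\omega(Kt)\le\lceil K\rceil\,\omega(t)$ for $K>0$. A function $g$ is
\emph{$\omega$-H\"older} on a set if $|g(a)-g(b)|\le C\omega(|a-b|)$ there, for
some constant $C$. A locally $\omega$-H\"older function is $\omega$-H\"older on
each compact set (use a Lebesgue number for nearby points and boundedness for
the others).

Let $X\subseteq\R^d$ and $k\in\N$. We write $f\in\cA^{k,\omega}(X)$ if
$f:X\to\R$ and, for each smooth curve $c:\R\to\R^d$ with values in $X$, the
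composite $f\circ c$ is $\cC^k$ with locally $\omega$-H\"older $k$-th
derivative. Given $Y\subseteq X$, we write $f\in\cA^{k,\omega}_Y(X)$ if moreover
$(f\circ c)^{(j)}(0)=0$ for $0\le j\le k$ whenever $c(0)\in Y$.

Now let $X$ be open, or closed and \emph{fat}, i.e., the closure of its
interior $X^\circ$. Then $f\in\cC^k(X)$ means that $f$ is continuous on $X$ and
$\cC^k$ on $X^\circ$, and that the derivatives $\partial^\nu f$, $|\nu|\le k$,
extend continuously to $X$. If the extensions of order $k$ are locally
$\omega$-H\"older, then $f\in\cC^{k,\omega}(X)$. Here a subscript $Y$ indicates
that all the extensions vanish on $Y$. For $\omega(t)=t^\beta$, $0<\beta\le1$,
the superscript $\omega$ is replaced by $\beta$.

\subsection{Main results}

Let $0<\alpha\le 1$. The $\alpha$-sets are the closed fat sets that satisfy a
uniform interior cusp condition with exponent $\alpha$; the definition is
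recalled in Section~\ref{sec:sets}.

\begin{maintheorem}\label{main:A}
Let $X\subseteq\R^d$ be an $\alpha$-set, $Y\subseteq X$ any subset (possibly
empty), $n\in\N$, and $p=\lceil 2/\alpha\rceil$. Then
\[
  \cA^{np,\omega}_Y(X)\subseteq\cC^{n,\omega_\alpha}_Y(X),
  \quad\text{where }\omega_\alpha(t):=\omega(t^{\alpha/2}).
\]
In particular, $\cA^{np,\beta}(X)\subseteq\cC^{n,\alpha\beta/2}(X)$ for
$0<\beta\le1$.
\end{maintheorem}

The main theorem of \cite{R}, Theorem~A there, is this statement with
$\frac{\alpha}{2q}$ in place of $\frac\alpha2$, where $q=\lceil1/\alpha\rceil$.
Whether $\frac1{2q}$ is possible was left open in \cite[Remark~4.2]{R}. Since
$\frac{\alpha}{2q}\le\frac1{2q}\le\frac\alpha2$, Theorem~\ref{main:A} contains
Rainer's theorem and answers his question affirmatively. For $n=0$ the modulus
$\omega_\alpha$ is optimal, for all $\alpha$ and $\omega$; see
Example~\ref{ex:sharp}.

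Beyond calculus, the proof uses only the theorem on open sets, which is also
the starting point of \cite{R}: \emph{if $U\subseteq\R^e$ is open, then
$\cA^{k,\omega}(U)=\cC^{k,\omega}(U)$}; see \cite[Theorem~2]{Boman} and
\cite[Th\'eor\`eme~1]{Faure}. Because smooth maps send smooth curves to smooth
curves, it follows for arbitrary $X$ and open $U$ that
\begin{equation}\label{eq:BF}
  f\in\cA^{k,\omega}(X),\quad \Phi:U\to X\text{ smooth}
  \quad\Longrightarrow\quad f\circ\Phi\in\cC^{k,\omega}(U).
\end{equation}

The method also covers the second theorem of \cite{R}. Following \cite{PP}, a
compact set $X$ is \emph{uniformly polynomially cuspidal (UPC)} with exponent
$m\in\{1,2,\dots\}$ if there are $M>0$ and polynomial curves $h_x$, $x\in X$, of
uniformly bounded degree such that $h_x(0)=x$ and
\begin{equation}\label{eq:UPC}
  \overline B(h_x(u),Mu^m)\subseteq X,\quad 0\le u\le1.
\end{equation}
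It is \emph{simple} if each of its points has arbitrarily small neighborhoods
$U$ for which $U\cap X^\circ$ is connected.

\begin{maintheorem}\label{main:B}
Let $X\subseteq\R^d$ be a compact UPC set with exponent $m$. Let
$Y\subseteq X$, $n\ge1$, and $f\in\cA^{2mn,\omega}_Y(X)$. Then the derivatives
$\partial^\nu f$, $|\nu|\le n$, are bounded on $X^\circ$. If $X$ is also simple
and definable in an o-minimal expansion of the real field, then
$f\in\cC^{n-1}_Y(X)$.
\end{maintheorem}

This is \cite[Theorem~C]{R}, for the UPC-index $1/m$, without the assumptions
that $X$ admits smooth rectilinearization and that the structure is
polynomially bounded.

\subsection{Relation to earlier work}

The proof of \cite[Theorem~A]{R} is the only earlier one known to us; the later
papers \cite{R23,R25} use the results of \cite{R19,R} by citation. We keep its
division into two parts and shorten both.

The first part extends the derivatives. In \cite[Section~3]{R} this is done one
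order at a time, first for directions in a cusp and then for all directions,
and continuity comes from a theorem on the $c^\infty$-topology
\cite[Proposition~3.6]{R19}. We use one explicit formula for all orders. The
idea of applying \eqref{eq:BF} to a family of curves and differentiating at the
tip is taken from \cite{Kriegl,R19,R}, and the pair of exponents $(2,p)$ from
\cite{R}. Finite differences are a standard tool on open sets; see, e.g.,
\cite[Section~12]{KM}.

The second and longer part is the H\"older estimate. In \cite[Section~4]{R} it
is proved successively for quadrants, simplicial cusps, cubical cusps, and
truncated cusps, and then in two cases for general $\alpha$-sets. We replace
all of this by Lemma~\ref{lem:uniform} and the three parabolas
\eqref{eq:parabolas}. The gluing in that lemma is a variant of the curve lemma
\cite[Lemma~2]{Boman}, \cite[12.2]{KM}. Parabolas as test curves, and paths
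that go up, across, and down, both occur in \cite[Section~4]{R}. The
simplification comes from proving a uniform estimate for \emph{all} small
parabolas in $X$ at once, so that no model sets are needed.

\subsection{Outline of the paper}

Sections~\ref{sec:sets}--\ref{sec:Hoelder} contain the complete proof of
Theorem~\ref{main:A}. The remaining two sections are supplements:
Section~\ref{sec:optimal} treats optimality, and Section~\ref{sec:definable}
proves Theorem~\ref{main:B}.

\subsection{Notation}

We let $0\in\N$, and smooth means $\cC^\infty$. Open and closed Euclidean balls
are written $B(x,r)$ and $\overline B(x,r)$, with $\overline B(x,0)=\{x\}$. The
letters $\mu,\nu$ denote multi-indices in $\N^d$, and $|\nu|$ is the order of
$\nu$. For all other vectors, $|\cdot|$ is the Euclidean norm.

\section{H\"older sets}\label{sec:sets}

A closed fat set $X\subseteq\R^d$ is an \emph{$\alpha$-set} if for each
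$x_0\in\partial X$ there are $\epsilon,r,h>0$ such that, in suitable orthogonal
coordinates, $x+\Gamma\subseteq X^\circ$ for all $x\in X\cap B(x_0,\epsilon)$,
where
\[
  \Gamma:=\{(w',w_d)\in\R^{d-1}\times\R: h(|w'|/r)^\alpha<w_d<h\}.
\]
The following consequence is all the geometry that we need.

\begin{lemma}\label{lem:cusp}
Let $X$ be an $\alpha$-set with $0\in X$. There are $\epsilon\in(0,1]$ and
$v\in\R^d$ such that, with $V:=X\cap B(0,\epsilon)$,
\begin{equation}\label{eq:cusp}
  x+z+\lambda v\in X\quad\text{whenever } x\in V \text{ and }
  |z|^\alpha\le\lambda\le\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Note that $|z|^\alpha\le\lambda\le1$ implies $|z|\le\lambda$. If $0\in X^\circ$,
take $v=0$ and $\epsilon$ small. Otherwise $V+\overline\Gamma\subseteq X$ for
small $\epsilon$, as $X$ is closed. Put $K:=hr^{-\alpha}$ and
$v:=(0,\dots,0,K+1)$, and require also $(K+2)\epsilon\le h$. Then
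$w:=z+\lambda v$ satisfies
$K|w'|^\alpha\le K\lambda\le w_d\le(K+2)\lambda\le h$, so that
$w\in\overline\Gamma$.
\end{proof}

\section{Extension of the derivatives to the boundary}\label{sec:der}

In this section $X\subseteq\R^d$ is arbitrary, $n\ge0$ and $p\ge1$ are
integers, and $f\in\cA^{np,\omega}_Y(X)$. By \eqref{eq:BF}, $f$ is $\cC^n$ on
$X^\circ$. Call a smooth curve $\gamma$ \emph{admissible} on an open interval
$I\ni0$ if
\[
  \overline B(\gamma(t),n|t|^p)\subseteq X,\quad t\in I.
\]
Then the curves $\gamma(t)+t^p\mu$, $|\mu|\le n$, lie in $X$ for $t\in I$. So
for $|\nu|\le n$ we may define
\begin{equation}\label{eq:D}
  D_\nu(\gamma):=\frac1{(p|\nu|)!}\,\partial_t^{p|\nu|}\Big|_{t=0}\,
  \sum_{\mu\le\nu}(-1)^{|\nu-\mu|}\binom\nu\mu f\big(\gamma(t)+t^p\mu\big).
\end{equation}
Clearly, $D_0(\gamma)=f(\gamma(0))$.

\begin{lemma}\label{lem:D}
Let $|\nu|\le n$, and let $\gamma$ and $\gamma_s$, $s\in\R$, be admissible on
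$I$.
\begin{enumerate}
\item If $\gamma(0)\in X^\circ$, then $D_\nu(\gamma)=\partial^\nu f(\gamma(0))$.
\item If $\gamma(0)\in Y$, then $D_\nu(\gamma)=0$.
\item If $(s,t)\mapsto\gamma_s(t)$ is smooth on $\R\times I$, then
$s\mapsto D_\nu(\gamma_s)$ is of class $\cC^{(n-|\nu|)p,\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum in \eqref{eq:D} is the $\nu$-th finite difference of $f$ at
$\gamma(t)$ with step $t^p$. For small $t$, by the fundamental theorem of
calculus, it equals $t^{p|\nu|}$ times an average of values of $\partial^\nu f$
on $\overline B(\gamma(t),n|t|^p)$. Hence it is
$t^{p|\nu|}\big(\partial^\nu f(\gamma(0))+o(1)\big)$ as $t\to0$. By definition,
$D_\nu(\gamma)$ is its Taylor coefficient of order $p|\nu|$.

(2) Each curve $\gamma(t)+t^p\mu$ passes through $Y$ at $t=0$. It agrees near
$0$ with a smooth curve $\R\to X$, namely its composite with a smooth map
$\R\to I$ that is the identity near $0$. Since $p|\nu|\le np$, each summand in
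\eqref{eq:D} contributes $0$.

(3) By \eqref{eq:BF}, the functions $(s,t)\mapsto f(\gamma_s(t)+t^p\mu)$ belong
to $\cC^{np,\omega}(\R\times I)$, and \eqref{eq:D} differentiates them $p|\nu|$
times.
\end{proof}

\section{H\"older continuity}\label{sec:Hoelder}

Let $X$, $\epsilon$, $v$, and $V$ be as in Lemma~\ref{lem:cusp}.

\subsection{A uniform estimate along parabolas}

Fix smooth functions $\varphi,\psi:\R\to[0,1]$ with compact support in $(-2,2)$
such that
\begin{equation}\label{eq:cutoff}
  \varphi=1\text{ and }\psi=0\text{ on }[-1,1],\qquad
  \psi=1\text{ wherever }0<\varphi<1.
\end{equation}
(Let $\varphi$ drop from $1$ to $0$ within $\frac43\le|t|\le\frac53$, and let
$\psi$ be $1$ on that set.)

\begin{lemma}\label{lem:uniform}
Let $g\in\cA^{0,\omega}(V)$. There are $\delta\in(0,\epsilon]$ and $C>0$ such
that each polynomial curve $c$ of degree at most $2$ with
$c([-2,2])\subseteq X\cap B(0,\delta)$ satisfies
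\[
  |g(c(\tau))-g(c(0))|\le C\omega(\tau),\quad 0<\tau\le1.
\]
\end{lemma}

\begin{proof}
Put $\delta_j:=2^{-j^2}$, where $j$ runs over the positive integers with
$\delta_j^\alpha(1+|v|)<\epsilon$. If the lemma fails, there are polynomial
curves $c_j$ of degree at most $2$ and $\tau_j\in(0,1]$ such that
$c_j([-2,2])\subseteq X\cap B(0,\delta_j)$ and
\begin{equation}\label{eq:bad}
  |g(c_j(\tau_j))-g(c_j(0))|>j\,\omega(\tau_j).
\end{equation}
Define
\[
  \sigma_j(t):=\varphi(t)c_j(t)+\delta_j^\alpha\psi(t)v
  \quad\text{and}\quad
  \sigma(s):=\sum_j\sigma_j(2^js-6).
\]
Then $|\sigma_j(t)|<\epsilon$, and $\sigma_j(t)\in X$ by \eqref{eq:cusp}. Indeed,
if $\varphi(t)\in\{0,1\}$, take $x=\varphi(t)c_j(t)$ and $z=0$. Otherwise
$\psi(t)=1$, and we take $x=0$ and $z=\varphi(t)c_j(t)$. The terms of $\sigma$
are supported in the disjoint intervals $(2^{2-j},2^{3-j})\subseteq[0,4]$, so
$\sigma(\R)\subseteq V$.

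The coefficients of $c_j$ are $O(\delta_j)$. Thus, for each $i$, the $i$-th
derivative of the $j$-th term of $\sigma$ is $O(2^{ij-\alpha j^2})$, uniformly
on $\R$. This is summable in $j$, so $\sigma$ is smooth. Consequently,
$g\circ\sigma$ is $\omega$-H\"older on $[0,4]$, with some constant $L$. But
$\sigma(2^{-j}(6+t))=c_j(t)$ for $|t|\le1$. So the left-hand side of
\eqref{eq:bad} is at most $L\omega(2^{-j}\tau_j)\le L\omega(\tau_j)$, which is
absurd for $j\ge L$.
\end{proof}

\subsection{Joining two points by three parabolas}

\begin{proposition}\label{prop:Hoelder}
Each $g\in\cA^{0,\omega}(V)$ is $\omega_\alpha$-H\"older on a neighborhood of
$0$ in $X$.
\end{proposition}

\begin{proof}
Take $\delta$ and $C$ from Lemma~\ref{lem:uniform} and put
$\eta:=\delta/(9+8|v|)$. For distinct
$a,b\in X\cap B(0,\frac12\eta^{1/\alpha})$ define $\tau\in(0,1)$ by
$\eta\tau^2=|a-b|^\alpha$, and let
\begin{equation}\label{eq:parabolas}
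\begin{aligned}
  c_1(t)&:=a+\eta t^2v,\\
  c_2(t)&:=a+\tfrac t\tau(b-a)+\eta(\tau^2+t^2)v,\\
  c_3(t)&:=b+2\eta t^2v.
\end{aligned}
\end{equation}
We have
\[
  \big|\tfrac t\tau(b-a)\big|^\alpha=\eta|t|^\alpha\tau^{2-\alpha}
  \le\eta(\tau^2+t^2).
\]
So for $|t|\le2$ each $c_i(t)$ has the form $x+z+\lambda v$ with $x\in\{a,b\}$
and $|z|^\alpha\le\lambda\le8\eta\le\epsilon$. It lies in $X$, by
\eqref{eq:cusp}, and its norm is less than $\eta+8\eta+8\eta|v|=\delta$. Hence
Lemma~\ref{lem:uniform} applies to all three curves. Since
\[
  a=c_1(0),\quad c_1(\tau)=c_2(0),\quad c_2(\tau)=c_3(\tau),\quad c_3(0)=b,
\]
we obtain
\[
  |g(a)-g(b)|\le3C\omega(\tau)
  \le3C\lceil\eta^{-1/2}\rceil\,\omega(|a-b|^{\alpha/2}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main:A}}

Let $f\in\cA^{np,\omega}_Y(X)$. Continuous extensions from the dense subset
$X^\circ$ are unique, so it suffices to work near one point of $X$. We
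translate this point to $0$ and apply Lemma~\ref{lem:cusp}.

For $x\in V$, the curve $\gamma_x(t):=x+nt^2v$ is admissible on
$I:=\{t:(n+1)t^2<\epsilon\}$. This follows from \eqref{eq:cusp}: as
$p\alpha\ge2$, the inequality $|z|\le n|t|^p$ implies
$|z|^\alpha\le nt^2\le\epsilon$ for $t\in I$. Put
\[
  f_\nu(x):=D_\nu(\gamma_x),\quad x\in V,\ |\nu|\le n.
\]
Then $f_0=f|_V$. By Lemma~\ref{lem:D}(1) and (2), $f_\nu$ equals
$\partial^\nu f$ on $V\cap X^\circ$ and vanishes on $V\cap Y$. For a smooth
curve $c:\R\to V$, Lemma~\ref{lem:D}(3) applies to the family $\gamma_{c(s)}$.
It shows that $f_\nu\in\cA^{0,\omega}(V)$ if $|\nu|=n$ and
$f_\nu\in\cA^{0,1}(V)$ if $|\nu|<n$. By Proposition~\ref{prop:Hoelder}, near $0$
all $f_\nu$ are continuous and those with $|\nu|=n$ are
$\omega_\alpha$-H\"older. \qed

\section{On the optimality of the H\"older index}\label{sec:optimal}

The optimality of $p$ is discussed in \cite[Section~5]{R}, where the factor
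$\frac12$ is also shown to be sharp for $\alpha=1$. The following example shows
that for $n=0$ the modulus $\omega_\alpha$ cannot be improved, whatever $\alpha$
and $\omega$ are.

\begin{example}\label{ex:sharp}
The cusp $X:=\{(x,y)\in\R^2:|y|^\alpha\le x\}$ is an $\alpha$-set, since
$y\mapsto|y|^\alpha$ is subadditive. Let $g(x,y):=yx^{1/2-1/\alpha}$ for $x>0$
and $g(0,0):=0$. As $|g|\le x^{1/2}$, this function is continuous on $X$. We
claim that $g\in\cA^{0,1}(X)$.

Let $c(t)=(x(t),y(t))$ be a smooth curve in $X$ and $J$ a compact interval.
Consider $t_0\in J$ with $\ell:=x(t_0)^{1/2}>0$. Note that $\ell$ is bounded;
the implied constants below do not depend on $t_0$. From
$0\le x(t_0\pm\ell)=\pm x'(t_0)\ell+O(\ell^2)$ we get $x'(t_0)=O(\ell)$, which
is Glaeser's inequality \cite{Glaeser}. Hence $x=O(\ell^2)$ and
$y=O(\ell^{2/\alpha})$ on $[t_0-\ell,t_0+\ell]$. Let
$p=\lceil2/\alpha\rceil\ge2$. On $[-1,1]$, the function
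$u\mapsto y(t_0+\ell u)$ differs by $O(\ell^p)$ from its Taylor polynomial of
degree $p-1$ at $0$. So this polynomial is $O(\ell^{2/\alpha})$ on $[-1,1]$, and
so are its coefficients. In particular, $\ell y'(t_0)=O(\ell^{2/\alpha})$, and
\[
  (g\circ c)'(t_0)=y'(t_0)\,\ell^{1-2/\alpha}
  +\big(\tfrac12-\tfrac1\alpha\big)\,y(t_0)\,x'(t_0)\,\ell^{-1-2/\alpha}=O(1).
\]
Since $g\circ c$ is continuous and vanishes where $x(t)=0$, it is Lipschitz on
$J$. This proves the claim.

By subadditivity of $\omega$, the function $f:=\omega(|g|)$ belongs to
$\cA^{0,\omega}(X)$. At the points $(t^\alpha,t)$ and $(t^\alpha,0)$, which have
distance $t>0$, its values differ by exactly $\omega(t^{\alpha/2})$.
\end{example}

\section{UPC sets and definable sets}\label{sec:definable}

We prove Theorem~\ref{main:B}, using Lemma~\ref{lem:D} with $p=2m$.

\subsection{Boundedness of the derivatives}

Since $X$ is compact, the first assertion of the theorem follows from the next
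lemma.

\begin{lemma}\label{lem:UPC}
Let $X$ be a compact UPC set with exponent $m$, $n\ge1$,
$f\in\cA^{2mn,\omega}_Y(X)$, and $|\nu|\le n$. If $x_j\in X^\circ$ and
$x_j\to x$, then a subsequence of $\partial^\nu f(x_j)$ converges to a finite
limit, which is $f(x)$ if $\nu=0$ and is $0$ if $x\in Y$.
\end{lemma}

\begin{proof}
The curves $h_j:=h_{x_j}$ have bounded degree and map $[0,1]$ into $X$. After
passing to a subsequence, they converge to a polynomial curve $h$, and
$|h_j-h|\le M\delta_j^m$ on $[0,1]$, where $\delta_j:=2^{-j^2}$, $j\ge1$. We
have $h(0)=x$, and $h$ satisfies \eqref{eq:UPC} because $X$ is closed. With
$\varphi,\psi$ from \eqref{eq:cutoff}, let
\[
  P_s:=h+\sum_{j\ge1}\varphi(2^js-6)(h_j-h),\qquad
  \lambda(s):=\sum_{j\ge1}\delta_j\psi(2^js-6)\in[0,\tfrac12].
\]
As in the proof of Lemma~\ref{lem:uniform}, $\lambda(s)$ and the coefficients of
the polynomial curve $P_s$ are smooth in $s$. We claim that
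\[
  \overline B\big(P_s(u+\lambda(s)),Mu^m\big)\subseteq X,\quad
  s\in\R,\ 0\le u\le\tfrac12.
\]
If $P_s$ is $h$ or one of the $h_j$, this follows from \eqref{eq:UPC}.
Otherwise $0<\varphi(2^js-6)<1$ for some $j$. Then $\lambda(s)=\delta_j$, and the
center of the ball is within $M\delta_j^m$ of $h(u+\delta_j)$. As
$u^m+\delta_j^m\le(u+\delta_j)^m$, the claim follows from \eqref{eq:UPC} for $h$.

Let $K:=(n/M)^{1/m}$. By the claim, the curves
$\gamma_s(t):=P_s(Kt^2+\lambda(s))$ are admissible on $\{t:Kt^2<\frac12\}$. We
have $\gamma_0(0)=x$ and $\gamma_{s_j}(0)=x_j$ for $s_j:=6\cdot2^{-j}$. By
Lemma~\ref{lem:D}, $\partial^\nu f(x_j)=D_\nu(\gamma_{s_j})\to D_\nu(\gamma_0)$,
and this limit has the stated properties.
\end{proof}

\subsection{Continuity at the boundary}

Now let $X$ also be simple and definable. As in \cite{R}, we use a theorem of
Kurdyka and Parusi\'nski \cite[Theorem~1.2]{KP}: \emph{a definable subset of
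$\R^d$ is a finite union of sets $A_i$ such that any $a,b\in A_i$ are joined in
$A_i$ by a piecewise smooth path of length at most $C|a-b|$, with $C$
independent of $a$ and $b$.} We apply it to $X^\circ$, which is dense in $X$ by
\eqref{eq:UPC}.

Let $|\nu|\le n-1$ and $x\in X$. The function $\partial^\nu f$ and its gradient
are bounded on $X^\circ$, so $\partial^\nu f$ is Lipschitz on each $A_i$. Its set
of cluster values at $x$ is therefore finite and non-empty. This set equals
$\bigcap_U\overline{\partial^\nu f(U\cap X^\circ)}$, where $U$ runs over the
neighborhoods of $x$ for which $U\cap X^\circ$ is connected. Being an
intersection of intervals, it is a single point. Thus $\partial^\nu f$ has a
limit at every $x\in X$, and these limits define a continuous extension to $X$.
By Lemma~\ref{lem:UPC}, the extension vanishes on $Y$, and it equals $f$ if
$\nu=0$. This proves Theorem~\ref{main:B}. \qed

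\begin{thebibliography}{99}

\bibitem{Boman}
J.~Boman, \emph{Differentiability of a function and of its compositions with
functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem{Faure}
C.-A. Faure, \emph{Sur un th\'eor\`eme de Boman}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{309} (1989), no.~20, 1003--1006.

\bibitem{Glaeser}
G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst.
Fourier (Grenoble) \textbf{13} (1963), no.~2, 203--210.

\bibitem{Kriegl}
A.~Kriegl, \emph{Remarks on germs in infinite dimensions}, Acta Math. Univ.
Comenian. (N.S.) \textbf{66} (1997), no.~1, 117--134.

\bibitem{KM}
A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis},
Math. Surveys Monogr., vol.~53, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{KP}
K.~Kurdyka and A.~Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal
structures. Application to the gradient conjecture}, Singularity theory and its
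applications, Adv. Stud. Pure Math., vol.~43, Math. Soc. Japan, Tokyo, 2006,
pp.~137--177.

\bibitem{PP}
W.~Paw{\l}ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$
functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986),
no.~3, 467--480.

\bibitem{R19}
A.~Rainer, \emph{Arc-smooth functions on closed sets}, Compos. Math.
\textbf{155} (2019), 645--680.

\bibitem{R}
A.~Rainer, \emph{Arc-smooth functions and cuspidality of sets},
arXiv:2112.14163.

\bibitem{R23}
A.~Rainer, \emph{On real analytic functions on closed subanalytic domains},
arXiv:2311.03014.

\bibitem{R25}
A.~Rainer, \emph{On spaces of arc-smooth maps}, arXiv:2503.07023.

\end{thebibliography}

\end{document}
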